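\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Comment}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Gm}{\mathsf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}

\title{A Short Derivation of the Secrecy Capacity of Gaussian MIMO Channels with Finite Memory}
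\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Shlezinger, Zahavi, Murin, and Dabora for the secrecy capacity of the Gaussian multiple-input multiple-output (MIMO) wiretap channel with {\em finite memory}. For the converse, we view an entire codeword on a randomly shifted frequency grid and apply one inequality for parallel channels, which is proved by diagonalizing two matrices simultaneously. Averaging over the shift produces the spectral integral exactly. For the direct part, we use a Gaussian random code on the original channel. No earlier capacity theorem is used, not even that of the memoryless MIMO wiretap channel. We also prove that the maximum in the formula is attained, and that the formula remains valid under strong secrecy and under a per-codeword power constraint.
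\end{abstract}

\section{Introduction}
A transmitter on a shared medium often needs its message to be decodable by one listener and hidden from another. Wyner's {\em wiretap channel} (WTC) \cite{Wyner} models this situation, and its secrecy capacity is the largest rate at which both requirements can be met. Wyner found this rate for degraded discrete memoryless channels, and Csisz\'ar and K\"orner \cite{CK} removed the degradedness assumption by means of an auxiliary random variable.

The scalar Gaussian WTC was solved in \cite{LH}. Its multiple-input multiple-output (MIMO) version is not degraded in general, and the difficulty there is to show that Gaussian inputs are optimal. This was done in \cite{KW,OH} by analyzing a saddle point, and in \cite{LS} by combining the channel enhancement of \cite{WSS} with optimality conditions and an extremal entropy inequality. Under a covariance constraint, \cite{BLPS} expressed the capacity and the optimal input through generalized eigenvalues, using the relation between mutual information and estimation error. The work \cite{KKK} recovered these expressions by linear algebra and calculus, taking the capacity theorem as given.

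For channels with intersymbol interference and colored noise of finite duration, the secrecy capacity was obtained by Shlezinger, Zahavi, Murin, and Dabora \cite{SZMD}; for the related problem with finite input alphabets see \cite{NACV}. Following the method of \cite{HM,GE}, the proof in \cite{SZMD} introduces two block-memoryless channels and shows that their secrecy capacities tend to that of the original channel. It evaluates the second of them using \cite{CK}, the parallel-channel theorem of \cite{LYT}, and the memoryless MIMO theorem, and then takes a limit of maximized Riemann sums. We know of no other proof of this result.

\smallskip
{\bf {\slshape Main Contributions}:}
We prove the capacity formula \cite[Thm. 1]{SZMD} without comparing the capacities of different channels and without any of the theorems just listed. The converse rests on two observations. First, the generalized eigenvectors used in \cite{BLPS} reduce the optimality of Gaussian inputs, and of independent inputs across frequencies, to a single application of the maximum-entropy bound. Second, a finite transmission embeds in a set of parallel channels on {\em every} shift of the usual frequency grid, and the average over the shift turns sums into integrals with no error. The direct part is a standard random coding argument, applied once to the whole block. Apart from textbook facts, the only outside result is a subsequence theorem of Koml\'os, which serves only to show that the supremum is a maximum.

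Section \ref{sec:Model} sets up the problem, and Section \ref{sec:Main} states the theorem and reduces it to five propositions, which are proved in the appendices. Section \ref{sec:Discussion} records two extensions and compares the derivation with that of \cite{SZMD}. Section \ref{sec:Conclusions} concludes.

\section{Notations and Problem Formulation}
\label{sec:Model}

\subsection{Notations}
Vectors are boldface, $\mathbf{q}_a^b$ stacks $\mathbf{q}[a],\ldots,\mathbf{q}[b]$, and $\mathbf{q}^b\triangleq\mathbf{q}_0^b$. For a matrix, $(\cdot)^\dagger$, $|\cdot|$, and $\|\cdot\|$ are the conjugate transpose, the determinant, and the operator norm, and $\preceq$ is the positive semi-definite order. A bar denotes entrywise conjugation, $j=\sqrt{-1}$, and $a^+=\max\{a,0\}$. The circularly symmetric Gaussian law with covariance $\Sigma$ is $\mathcal{CN}(\Sigma)$. Logarithms are natural, so rates are in nats. For a $2\pi$-periodic function we write
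\[
\av{\varphi}\triangleq\frac{1}{2\pi}\int_{-\pi}^{\pi}\varphi(\omega)\,d\omega .
\]
The {\em maximum-entropy bound} is the inequality $h(\V)\le\log|\pi e\,\E\{\V\V^\dagger\}|$ for a complex random vector $\V$.

\subsection{Channel Model}
The linear time-invariant Gaussian MIMO WTC (LGMWTC) of \cite{SZMD}, with memory $m\ge0$, has input $\X[i]\in\mathbb{R}^{n_t}$ and outputs
\begin{equation}
\label{eq:model}
\Y[i]=\sum_{\tau=0}^m\Hm[\tau]\X[i-\tau]+\W[i]\in\mathbb{R}^{n_r},\qquad
\Z[i]=\sum_{\tau=0}^m\Gm[\tau]\X[i-\tau]+\Uv[i]\in\mathbb{R}^{n_e}
\end{equation}
at the receiver and the eavesdropper, respectively. The noises are zero-mean stationary Gaussian processes, independent of each other and of the input. Their autocorrelations $\mathsf{C}_W[\tau]=\E\{\W[i+\tau]\W[i]^T\}$ and $\mathsf{C}_U[\tau]$ vanish for $|\tau|>m$. All channel parameters are known to the terminals. Set
\[
\hat\Hm(\omega)\triangleq\sum_{\tau=0}^m\Hm[\tau]e^{-j\omega\tau},\qquad
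\Phi_W(\omega)\triangleq\sum_{\tau=-m}^m\mathsf{C}_W[\tau]e^{-j\omega\tau},
\]
and define $\hat\Gm$ and $\Phi_U$ in the same way. Our only non-degeneracy assumption is that $|\Phi_W|$ and $|\Phi_U|$ are not identically zero; without it the capacity formula is undefined. Being trigonometric polynomials, these determinants then have finitely many zeros per period, each of finite order, so their logarithms are integrable.

The initial state $\mathbf{S}_0=(\X_{-m}^{-1},\W_{-m}^{-1},\Uv_{-m}^{-1})$ may take any value $\mathbf{s}_0$. A transmission of length $n$ must satisfy the per-symbol constraint
\begin{equation}
\label{eq:power}
\E\{\|\X[i]\|^2\}\le P,\qquad 0\le i<n .
\end{equation}

\subsection{Definitions}
\begin{definition}
An $[R,n]$ code has a message $M$, uniform on a set of size $e^{nR}$, an encoder which forms $\X^{n-1}$ from $M$ and private randomness, and a decoder which estimates $M$ from $\Y^{n-1}$. None of these depends on $\mathbf{S}_0$. The error probability given $\mathbf{S}_0=\mathbf{s}_0$ is $P_e(\mathbf{s}_0)$.
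\end{definition}

\begin{definition}
A secrecy rate $R_s$ is achievable if, for each $\epsilon>0$ and all sufficiently large $n$, some $[R,n]$ code satisfies \eqref{eq:power} and
\begin{equation}
\label{eq:ach}
\sup_{\mathbf{s}_0}P_e(\mathbf{s}_0)\le\epsilon,\qquad
\sup_{\mathbf{s}_0}\frac1n I(M;\Z^{n-1}|\mathbf{S}_0=\mathbf{s}_0)\le\epsilon,\qquad
R\ge R_s-\epsilon .
\end{equation}
The secrecy capacity $C_s$ is the supremum of such rates.
\end{definition}

\section{The Secrecy Capacity of the LGMWTC}
\label{sec:Main}

\begin{theorem}[{\cite[Thm. 1]{SZMD}}]
\label{thm:main}
Let $\mathcal{C}_P$ be the set of measurable $n_t\times n_t$ Hermitian matrix functions $\Q(\omega)\succeq0$ on $[0,\pi)$ with $\frac1\pi\int_0^\pi\Tr\Q(\omega)\,d\omega\le P$. Then
\begin{equation}
\label{eq:main}
C_s=\max_{\Q\in\mathcal{C}_P}\frac1{2\pi}\int_0^\pi
\log\frac{\big|\I+\hat\Hm(\omega)\Q(\omega)\hat\Hm(\omega)^\dagger\Phi_W(\omega)^{-1}\big|}
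{\big|\I+\hat\Gm(\omega)\Q(\omega)\hat\Gm(\omega)^\dagger\Phi_U(\omega)^{-1}\big|}\,d\omega .
\end{equation}
\end{theorem}

{\bf {\slshape Proof Outline}:}
Put $\A(\omega)\triangleq\hat\Hm^\dagger\Phi_W^{-1}\hat\Hm$ and $\B(\omega)\triangleq\hat\Gm^\dagger\Phi_U^{-1}\hat\Gm$, and let
\[
f_\omega(\Q)\triangleq\log|\I+\Q\A(\omega)|-\log|\I+\Q\B(\omega)| .
\]
Extend each $\Q\in\mathcal{C}_P$ by $\Q(-\omega)=\overline{\Q(\omega)}$ and by periodicity, ignoring null sets. The functions $\A$ and $\B$ have the same symmetry. The constraint then reads $\av{\Tr\Q}\le P$, and by Sylvester's determinant identity the objective in \eqref{eq:main} is
\[
F(\Q)\triangleq\tfrac12\av{f_\omega(\Q(\omega))}.
\]
The eigenvalues of $\Q\A$ lie in $[0,\|\A\|\Tr\Q]$, and likewise for $\B$. Hence
\begin{equation}
\label{eq:growth}
|f_\omega(\Q)|\le n_t\log(1+\Tr\Q)+\beta(\omega),\qquad \beta\triangleq n_t\log(1+\|\A\|+\|\B\|).
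\end{equation}
By Cramer's rule $\|\A\|=O(1/|\Phi_W|)$ and $\|\B\|=O(1/|\Phi_U|)$, so $\beta$ is integrable. Thus $F$ is well defined, and $F^\star\triangleq\sup_{\mathcal{C}_P}F$ is finite and non-negative. The proof has the following steps:
\begin{itemize}
\item Subsections \ref{sub:parallel} and \ref{sub:grid} provide the two tools.
\item Subsection \ref{sub:converse} combines them to show $C_s\le F^\star$.
\item Subsection \ref{sub:direct} shows $C_s\ge F^\star$, and Subsection \ref{sub:max} shows that $F^\star$ is attained.
\end{itemize}

\subsection{An Inequality for Parallel Channels}
\label{sub:parallel}
For $n_t\times n_t$ matrices $\A,\B,\Sm\succeq0$, let $\A_\Sm\triangleq\Sm^{1/2}\A\Sm^{1/2}$ and $\B_\Sm\triangleq\Sm^{1/2}\B\Sm^{1/2}$. Let $\mu_1,\ldots,\mu_{n_t}>0$ be the eigenvalues of $(\I+\B_\Sm)^{-1}(\I+\A_\Sm)$, and define the continuous function
\[
g(\Sm;\A,\B)\triangleq\sum_{r=1}^{n_t}(\log\mu_r)^+ .
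\]

\begin{proposition}
\label{pro:parallel}
(a) There is a matrix $\Q$ with $0\preceq\Q\preceq\Sm$, given by a Borel function of $(\Sm,\A,\B)$, such that
\[
g(\Sm;\A,\B)=\log|\I+\Q\A|-\log|\I+\Q\B| .
\]
(b) Let $\Y_k=\Hm_k\X_k+\W_k$ and $\Z_k=\Gm_k\X_k+\Uv_k$, $0\le k<N$, be complex channels, and let $\X,\Y,\Z$ collect all $k$. Let $J$ and $M$ be random variables. Suppose that the noises $\W_k\sim\mathcal{CN}(\Sigma_{W,k})$ and $\Uv_k\sim\mathcal{CN}(\Sigma_{U,k})$ are non-singular, mutually independent, and independent of $(J,M,\X)$. If each $\Sm_k=\E\{\X_k\X_k^\dagger\}$ is finite, then
\begin{equation}
\label{eq:parallel}
I(M;\Y|J)-I(M;\Z|J)\le\sum_{k=0}^{N-1}
g\big(\Sm_k;\,\Hm_k^\dagger\Sigma_{W,k}^{-1}\Hm_k,\,\Gm_k^\dagger\Sigma_{U,k}^{-1}\Gm_k\big).
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:parallel}. The receiver is given the better of the two channels along each generalized eigenvector.
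\end{IEEEproof}

\begin{remark}
The function $g$ and the matrix $\Q$ are those of \cite{BLPS}; see also \cite[Sec. III]{KKK}. Strengthening the receiver until the channel becomes degraded is the idea of \cite{LS}, and the Gaussian bound on the resulting conditional mutual information is as in \cite{KW}. Combined directly, these ideas require no optimality conditions and allow arbitrary dependence among the $\X_k$.
\end{remark}

Write $g_\omega(\Sm)\triangleq g(\Sm;\A(\omega),\B(\omega))$. For $\Sm\in\mathcal{C}_P$ the function $g_\omega(\Sm(\omega))$ is even, because conjugating all three matrices preserves the $\mu_r$. Applying part (a) at almost every $\omega\in[0,\pi)$ therefore shows:
\begin{equation}
\label{eq:project}
\text{for each }\Sm\in\mathcal{C}_P\text{ there is a }\Q\in\mathcal{C}_P\text{ with }
\tfrac12\av{g_\omega(\Sm(\omega))}=F(\Q)\le F^\star .
\end{equation}

\subsection{Shifted Frequency Grids}
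\label{sub:grid}
For $\theta\in[0,2\pi/N)$ let $\omega_k\triangleq\theta+2\pi k/N$, $0\le k<N$, and let $\E_\theta$ be the uniform average over $\theta$. A geometric sum and a change of variables give
\begin{subequations}
\begin{align}
\frac1N\sum_{k}e^{j\omega_kt}&=\mathbf{1}\{t=0\}&&\text{for integers }|t|<N,\label{eq:orth}\\
\E_\theta\sum_k\varphi(\omega_k)&=N\av{\varphi}&&\text{for integrable periodic }\varphi.\label{eq:avg}
\end{align}
\end{subequations}
By \eqref{eq:orth}, the map $\mathsf{F}_\theta$ which sends $(\mathbf{q}_k)_{0\le k<N}$ to $\mathbf{q}[i]=N^{-1/2}\sum_k\mathbf{q}_ke^{j\omega_ki}$, $0\le i<N$, is unitary.

\begin{proposition}
\label{pro:grid}
Let $\Phi(\omega)=\sum_{|\tau|\le\nu}\mathsf{C}[\tau]e^{-j\omega\tau}\succeq0$ be $d\times d$ with $|\Phi|\not\equiv0$, and let $\T_n(\Phi)\triangleq(\mathsf{C}[i-i'])_{0\le i,i'<n}$.

(a) For $N=n+\nu$ and every $\theta$, $\T_n(\Phi)$ is a leading principal submatrix of $\mathsf{F}_\theta\diag\big(\Phi(\omega_k)\big)\mathsf{F}_\theta^\dagger$.

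(b) $\T_n(\Phi)\succ0$, and $\log|\T_n(\Phi)|=n\av{\log|\Phi|}+o(n)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:grid}.
\end{IEEEproof}

\begin{remark}
The grid with $\theta=0$ gives the circular channel of \cite{HM,GE,SZMD}. Averaging over a boundary phase is a familiar device of Floquet theory \cite[Sec. XIII.16]{RS}. Part (b) is a classical case of the matrix Szeg\H{o} theorem \cite{WM}; we prove it since it follows from (a) in a few lines.
\end{remark}

\subsection{The Converse}
\label{sub:converse}
\begin{proposition}
\label{pro:converse}
Every achievable secrecy rate is at most $F^\star$. This remains true if \eqref{eq:power} is relaxed to
\begin{equation}
\label{eq:avgpower}
\sum_{i=0}^{n-1}\E\{\|\X[i]\|^2\}\le nP .
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:converse}. On any shifted grid of $n+m$ points, the parallel channels reproduce the $n$ true outputs together with $m$ further samples. Averaged over the shift, these samples leak $o(n)$ nats, and the right side of \eqref{eq:parallel} becomes an integral bounded by \eqref{eq:project}.
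\end{IEEEproof}

\subsection{The Direct Part}
\label{sub:direct}
\begin{proposition}
\label{pro:direct}
If $0<R<F^\star$, there is a $\kappa>0$ such that, for all large $n$, some code of length $n$ and rate at least $R$ satisfies \eqref{eq:power} and
\[
P_e(\mathbf{s}_0)\le e^{-\kappa n},\qquad I(M;\Z^{n-1}|\mathbf{S}_0=\mathbf{s}_0)\le e^{-\kappa n}\qquad\text{for all }\mathbf{s}_0 .
\]
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:direct}. Codewords are drawn from a stationary Gaussian process. The receiver ignores its first $m$ outputs, and the value of the initial state only translates the eavesdropper's observation.
\end{IEEEproof}

\subsection{Existence of an Optimal Spectrum}
\label{sub:max}
\begin{proposition}
\label{pro:max}
Some $\Q\in\mathcal{C}_P$ satisfies $F(\Q)=F^\star$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:max}.
\end{IEEEproof}

Since rate zero is always achievable, Propositions \ref{pro:converse}--\ref{pro:max} prove Theorem \ref{thm:main}.

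\section{Discussion}
\label{sec:Discussion}

\subsection{Strong Secrecy and the Per-Codeword Constraint}
Proposition \ref{pro:converse} assumes less than the theorem allows, and Proposition \ref{pro:direct} gives more than it requires. Together they yield the following.

\begin{corollary}
Formula \eqref{eq:main} continues to hold if the factor $\frac1n$ is removed from \eqref{eq:ach}, if \eqref{eq:power} is replaced by \eqref{eq:avgpower}, or if both changes are made.
\end{corollary}

Appendix \ref{app:direct} also shows that $F^\star$ is approached by trigonometric polynomials. Its value is therefore the same over the Riemann integrable spectra used in the proof in \cite{SZMD}.

\subsection{Comparison with the Original Derivation}
The equivalence of three channel models in \cite[Appendix A]{SZMD} requires boundary estimates for both listeners and a conversion of codes between models. Here there is one boundary estimate in each direction, \eqref{eq:tail} and \eqref{eq:IZ}, and no code is converted. The evaluation in \cite[Appendix B]{SZMD} relies on the parallel-channel and memoryless MIMO capacity theorems; Proposition \ref{pro:parallel} replaces both. The limit of maximized sums in \cite[Appendix C]{SZMD} is replaced by the identity \eqref{eq:avg}. This also explains why isolated singularities of the noise spectra need no treatment: almost every grid misses them.

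\section{Conclusions}
\label{sec:Conclusions}
The secrecy capacity of the finite-memory Gaussian MIMO WTC follows from a simultaneous diagonalization, an average over frequency grids, and one random code. The same argument shows that strong secrecy costs no rate, and that the per-symbol and per-codeword power constraints lead to the same capacity.

\appendices
\numberwithin{equation}{section}

\section{Proof of Proposition \ref{pro:parallel}}
\label{app:parallel}
Let $\Omega\triangleq(\I+\B_\Sm)^{-1/2}$, and let $\Psi$ be $\Omega$ times a unitary matrix which diagonalizes $\Omega(\I+\A_\Sm)\Omega$. Then
\[
\Psi^\dagger(\I+\B_\Sm)\Psi=\I,\qquad\Psi^\dagger(\I+\A_\Sm)\Psi=\diag(\mu_r).
\]
Define $\D$ by $\Psi^\dagger(\I+\D)\Psi=\diag(\max\{\mu_r,1\})$. Comparing the three diagonal matrices gives
\begin{equation}
\label{eq:D}
\D\succeq\A_\Sm,\qquad\D\succeq\B_\Sm,\qquad\log|\I+\D|-\log|\I+\B_\Sm|=g(\Sm;\A,\B).
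\end{equation}

{\em Part (a).} Let $\Psi_+$ consist of the columns of $\Psi$ with $\mu_r>1$, and let $\Pi=\Psi_+(\Psi_+^\dagger\Psi_+)^{-1}\Psi_+^\dagger$ be the orthogonal projection on their span. If there are no such columns, set $\Pi=0$. The matrix $\Q\triangleq\Sm^{1/2}\Pi\,\Sm^{1/2}$ satisfies $0\preceq\Q\preceq\Sm$, and Sylvester's identity gives
\[
\frac{|\I+\Q\A|}{|\I+\Q\B|}=\frac{|\I+\Pi\A_\Sm|}{|\I+\Pi\B_\Sm|}
=\frac{|\Psi_+^\dagger(\I+\A_\Sm)\Psi_+|}{|\Psi_+^\dagger(\I+\B_\Sm)\Psi_+|}=\prod_{\mu_r>1}\mu_r .
\]
For measurability, let $\mathsf{L}$ be $\Omega$ times the positive part of the Hermitian matrix $\Omega(\A_\Sm-\B_\Sm)\Omega$. It is continuous in $(\Sm,\A,\B)$ and has the same range as $\Psi_+$. Thus $\Pi=\lim_{t\to\infty}\mathsf{L}\mathsf{L}^\dagger(\mathsf{L}\mathsf{L}^\dagger+\I/t)^{-1}$ is Borel.

{\em Part (b).} Whiten the noises. Since $\X_k$ lies in the range of $\Sm_k$ almost surely, we may multiply it by the pseudo-inverse of $\Sm_k^{1/2}$ and absorb $\Sm_k^{1/2}$ into the channel matrices. After these changes the noises are $\mathcal{CN}(\I)$, we have $\E\{\X_k\X_k^\dagger\}\preceq\I$, and $\Hm_k^\dagger\Hm_k$ and $\Gm_k^\dagger\Gm_k$ are the matrices $\A_\Sm$ and $\B_\Sm$ of subchannel $k$. With $\D_k$ as in \eqref{eq:D}, introduce the additional observations
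\[
\V_k\triangleq\Delta_k\X_k+\mathbf{E}_k,\qquad\Delta_k\triangleq(\D_k-\Gm_k^\dagger\Gm_k)^{1/2},
\]
where the $\mathbf{E}_k\sim\mathcal{CN}(\I)$ are new independent noises.

The stacked vector $(\Z_k,\V_k)$ has a channel matrix $\mathsf{K}_k$ with $\mathsf{K}_k^\dagger\mathsf{K}_k=\D_k\succeq\Hm_k^\dagger\Hm_k$. Hence $\mathsf{K}_k\mathbf{x}\mapsto\Hm_k\mathbf{x}$ is a well-defined contraction, so $\Hm_k=\Gamma_k\mathsf{K}_k$ with $\|\Gamma_k\|\le1$. Applying $\Gamma_k$ to $(\Z_k,\V_k)$ and adding independent $\mathcal{CN}(\I-\Gamma_k\Gamma_k^\dagger)$ noise reproduces the law of $\Y$ given $(J,M,\X)$. By data processing, and since conditioning reduces entropy,
\begin{align}
I(M;\Y|J)-I(M;\Z|J)&\le I(M;\V|\Z,J)\notag\\
&\le h(\V|\Z)-h(\V|\Z,J,M,\X)\notag\\
&\le\sum_k\big[h(\V_k-\mathsf{M}_k\Z_k)-h(\mathbf{E}_k)\big]\label{eq:genie}
\end{align}
for any matrices $\mathsf{M}_k$.

Let $(\Z_k^G,\V_k^G)$ be the observations when the input is $\mathcal{CN}(\I)$, and choose $\mathsf{M}_k$ so that $\E\{\V_k^G|\Z_k^G\}=\mathsf{M}_k\Z_k^G$. The second-moment matrix of $\V_k-\mathsf{M}_k\Z_k$ is
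\[
(\Delta_k-\mathsf{M}_k\Gm_k)\,\E\{\X_k\X_k^\dagger\}\,(\Delta_k-\mathsf{M}_k\Gm_k)^\dagger+\I+\mathsf{M}_k\mathsf{M}_k^\dagger ,
\]
which is dominated by its value for that Gaussian input. By the maximum-entropy bound, the $k$-th term of \eqref{eq:genie} is at most
\[
h(\V_k^G|\Z_k^G)-h(\mathbf{E}_k)=\log|\I+\D_k|-\log|\I+\Gm_k^\dagger\Gm_k| .
\]
By \eqref{eq:D}, this is the $k$-th term of \eqref{eq:parallel}. \hfill$\blacksquare$

\section{Proof of Proposition \ref{pro:grid}}
\label{app:grid}
Block $(i,i')$ of $\Lambda\triangleq\mathsf{F}_\theta\diag(\Phi(\omega_k))\mathsf{F}_\theta^\dagger$ is $\sum_\tau\mathsf{C}[\tau]\frac1N\sum_ke^{j\omega_k(i-i'-\tau)}$. If $i,i'<n$, then $|i-i'-\tau|<N$, and \eqref{eq:orth} gives (a).

For all but finitely many $\theta$ we have $\Lambda\succ0$, so $\T_n(\Phi)\succ0$. The ratio $|\Lambda|/|\T_n(\Phi)|$ is the determinant of a $\nu d\times\nu d$ Schur complement. The eigenvalues of this complement lie between the extreme eigenvalues of $\Lambda$, because its inverse is a principal submatrix of $\Lambda^{-1}$. Apply this to $\Phi$ and to $\Phi+\epsilon\I$, and average using \eqref{eq:avg}. With $c=\max_\omega\|\Phi(\omega)\|$ we get
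\[
N\av{\log|\Phi|}-\nu d\log c\le\log|\T_n(\Phi)|\le\log|\T_n(\Phi+\epsilon\I)|
\le N\av{\log|\Phi+\epsilon\I|}-\nu d\log\epsilon .
\]
Divide by $n$, let $n\to\infty$, and then let $\epsilon\downarrow0$ by monotone convergence. \hfill$\blacksquare$

\section{Proof of Proposition \ref{pro:converse}}
\label{app:converse}
Take an $[R,n]$ code satisfying \eqref{eq:ach}, with $\epsilon<1$, and \eqref{eq:avgpower}. Set $\X_{-m}^{-1}=0$, and give the noise part of $\mathbf{S}_0$ its stationary law. The error probability is still at most $\epsilon$. As $M$ is independent of $\mathbf{S}_0$, we also have $I(M;\Z^{n-1})\le I(M;\Z^{n-1}|\mathbf{S}_0)\le n\epsilon$. Fano's inequality gives
\begin{equation}
\label{eq:fano}
(1-\epsilon)nR-\log2-n\epsilon\le I(M;\Y^{n-1})-I(M;\Z^{n-1}).
\end{equation}

\subsection*{Step 1: Passing to complex signals}
Run two independent copies of this experiment, and set $\tilde M\triangleq(M_1,M_2)$ and $\tilde\X\triangleq(\X_1+j\X_2)/\sqrt2$, with $\tilde\X[i]=0$ outside $0\le i<n$. Combine the outputs in the same way. This gives the channel \eqref{eq:model} with noise vectors $\mathcal{CN}(\T_n(\Phi_W))$ and $\mathcal{CN}(\T_n(\Phi_U))$, and it doubles both mutual informations in \eqref{eq:fano}. Let $N\triangleq n+m$ and
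\[
\hat\X(\omega)\triangleq N^{-1/2}\sum_{i=0}^{n-1}\tilde\X[i]e^{-j\omega i},\qquad
\Sm(\omega)\triangleq\E\{\hat\X(\omega)\hat\X(\omega)^\dagger\}.
\]
The matrices $\E\{\tilde\X[i]\tilde\X[i']^\dagger\}=\E\{\X[i]\X[i']^T\}$ are real, so $\Sm(-\omega)=\overline{\Sm(\omega)}$. Parseval's identity and \eqref{eq:avgpower} give $\av{\Tr\Sm}\le P$. Hence $\Sm\in\mathcal{C}_P$.

\subsection*{Step 2: Embedding in parallel channels}
Fix a $\theta$ whose grid avoids the zeros of $|\Phi_W||\Phi_U|$, and form
\[
\Y_k=\hat\Hm(\omega_k)\hat\X(\omega_k)+\W_k,\qquad
\Z_k=\hat\Gm(\omega_k)\hat\X(\omega_k)+\Uv_k,\qquad0\le k<N,
\]
with independent noises $\W_k\sim\mathcal{CN}(\Phi_W(\omega_k))$ and $\Uv_k\sim\mathcal{CN}(\Phi_U(\omega_k))$. Let $\Y_\theta,\Z_\theta,\Uv_\theta$ be the images of $(\Y_k),(\Z_k),(\Uv_k)$ under $\mathsf{F}_\theta$. A prime will denote the first $n$ samples of such a sequence, and a double prime the last $m$.

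For $0\le i<N$, the signal part of $\Y_\theta[i]$ is
\[
\sum_{\tau=0}^m\sum_{i'=0}^{n-1}\Hm[\tau]\tilde\X[i']\,\frac1N\sum_ke^{j\omega_k(i-\tau-i')}
=\sum_{\tau=0}^m\Hm[\tau]\tilde\X[i-\tau]
\]
by \eqref{eq:orth}, since $0\le\tau+i'<N$. The same holds for $\Z_\theta$ with $\Gm$ in place of $\Hm$. By Proposition \ref{pro:grid}(a), the noises in $\Y_\theta'$ and $\Z_\theta'$ have the laws in Step 1. Therefore
\begin{equation}
\label{eq:head}
I(\tilde M;\Y_\theta')=2I(M;\Y^{n-1}),\qquad I(\tilde M;\Z_\theta')=2I(M;\Z^{n-1}).
\end{equation}
Each of the $mn_e$ entries of $\Z_\theta''$ has second moment at most $c(1+nP)$, where $c$ depends only on the channel. Thus the additional leakage satisfies
\begin{align}
I(\tilde M;\Z_\theta''|\Z_\theta')
&\le h(\Z_\theta'')-h(\Z_\theta''|\Z_\theta',\tilde M,\tilde\X)
=h(\Z_\theta'')+h(\Uv_\theta')-h(\Uv_\theta)\notag\\
&\le mn_e\log\big(\pi ec(1+nP)\big)+\log|\pi e\,\T_n(\Phi_U)|-\sum_k\log|\pi e\,\Phi_U(\omega_k)|
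\triangleq\gamma_n(\theta).\label{eq:tail}
\end{align}
Since $\mathsf{F}_\theta$ is invertible, \eqref{eq:head}, \eqref{eq:tail}, and Proposition \ref{pro:parallel}(b) with constant $J$ give
\begin{align}
2\big[I(M;\Y^{n-1})-I(M;\Z^{n-1})\big]
&\le I(\tilde M;\Y_\theta)-I(\tilde M;\Z_\theta)+\gamma_n(\theta)\notag\\
&\le\sum_kg_{\omega_k}(\Sm(\omega_k))+\gamma_n(\theta).\label{eq:onegrid}
\end{align}

\subsection*{Step 3: Averaging over the shift}
The left side of \eqref{eq:onegrid} does not depend on $\theta$. By \eqref{eq:avg} and \eqref{eq:project}, the sum on the right has average $N\av{g_\omega(\Sm(\omega))}\le2NF^\star$. The term $\gamma_n$ does not depend on the code, and $\E_\theta\gamma_n=o(n)$ by \eqref{eq:avg} and Proposition \ref{pro:grid}(b). Substitute in \eqref{eq:fano}, divide by $n$, and let $n\to\infty$. This gives $(1-\epsilon)(R_s-\epsilon)-\epsilon\le F^\star$, and $\epsilon$ is arbitrary. \hfill$\blacksquare$

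\section{Proof of Proposition \ref{pro:direct}}
\label{app:direct}

\subsection*{Step 1: The input process}
Note that $F^\star>0$ forces $P>0$. Choose $\Q_0\in\mathcal{C}_P$ with $F(\Q_0)>R$, and multiply its $r$-th Fej\'er mean by $1-1/r$. These trigonometric polynomials lie in $\mathcal{C}_P$, have power less than $P$, and tend to $\Q_0$ in $L^1$. A subsequence converges almost everywhere under an integrable majorant, and along it $F$ converges by \eqref{eq:growth} and dominated convergence. We can therefore fix a trigonometric polynomial $\Q\in\mathcal{C}_P$ and a $\delta>0$ with
\[
P'\triangleq\av{\Tr\Q}<P,\qquad F(\Q)>R+3\delta .
\]
As $\Q(-\omega)=\overline{\Q(\omega)}$, it is the spectrum of a real zero-mean stationary Gaussian process. Let $\X=\X^{n-1}$ consist of $n>m$ samples of that process.

\subsection*{Step 2: Removing the initial state}
The receiver will use only $\Y_\circ\triangleq\Y_m^{n-1}$, whose law given the codeword does not depend on $\mathbf{s}_0$. For the eavesdropper, define for $0\le i<n$
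\[
\Uv_\circ[i]\triangleq\Uv[i]-\E\{\Uv[i]\,|\,\Uv_{-m}^{-1}\},\qquad
\Z_\circ[i]\triangleq\sum_{\tau=0}^{\min\{i,m\}}\Gm[\tau]\X[i-\tau]+\Uv_\circ[i].
\]
The Gaussian vector $\Uv_\circ$ is independent of $\mathbf{S}_0$, and it is non-singular because $\T_{n+m}(\Phi_U)\succ0$. Moreover, $\Z^{n-1}-\Z_\circ$ is a function of $\mathbf{S}_0$. So for every code and every $\mathbf{s}_0$, the leakage equals $I(M;\Z_\circ)$.

For the Gaussian input, $\Y_\circ$ has covariance $\T_{n-m}(\Phi_W+\hat\Hm\Q\hat\Hm^\dagger)$. Also $\Z_\circ[i]=\Z[i]$ for $i\ge m$, and $\Z_m^{n-1}$ has covariance $\T_{n-m}(\Phi_U+\hat\Gm\Q\hat\Gm^\dagger)$. Proposition \ref{pro:grid}(b) now gives
\begin{align}
I_Y\triangleq I(\X;\Y_\circ)&=h(\Y_m^{n-1})-h(\W_m^{n-1})=\tfrac n2\av{\log|\I+\Q\A|}+o(n),\notag\\
I_Z\triangleq I(\X;\Z_\circ)&\le h(\Z_m^{n-1})-h(\Uv_{-m}^{n-1})+\big[h(\Z_\circ^{m-1})+h(\Uv_{-m}^{-1})\big]
=\tfrac n2\av{\log|\I+\Q\B|}+o(n),\label{eq:IZ}
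\end{align}
as the bracket does not depend on $n$. Let $K\triangleq\lceil e^{nR}\rceil$ and $L\triangleq\lceil e^{I_Z+n\delta}\rceil$. Since $I_Y-I_Z\ge nF(\Q)-o(n)$, for large $n$ we have
\begin{equation}
\label{eq:sizes}
\log(KL)\le I_Y-2n\delta .
\end{equation}

\subsection*{Step 3: The random code}
We use Shannon's threshold decoder \cite{Shannon} and the resolvability approach to secrecy \cite{Hayashi,BL}, with the Jensen step found in \cite{HK}. Let $\imath_Y=\log\frac{p(\Y_\circ|\X)}{p(\Y_\circ)}$, and define $\imath_Z$ likewise. Writing out the Gaussian densities, as in \cite{CP}, shows that in either case $\imath-I=\frac12(\chi_1-\chi_2)$. Here $\chi_1$ and $\chi_2$ are the squared norms of the whitened output and the whitened noise. Both are chi-square with $d\le nd_0$ degrees of freedom, where $d_0=\max\{n_r,n_e\}$. For $s\triangleq\min\{\frac14,\frac\delta{4d_0}\}$, the Cauchy--Schwarz inequality gives
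\begin{equation}
\label{eq:mgf}
\E\{e^{\pm s(\imath-I)}\}\le(1-4s^2)^{-d/4}\le e^{2ds^2}\le e^{ns\delta/2}.
\end{equation}

Draw independent copies $\X_{a,b}$ of $\X$, for $1\le a\le K$ and $1\le b\le L$. To send $M=a$, transmit $\X_{a,b}$ with $b$ uniform. The expectations below include the choice of the codebook.

{\em Error.} The decoder looks for a unique codeword with $\imath_Y>I_Y-n\delta$. The transmitted codeword fails this test with probability at most $e^{-ns\delta/2}$, by \eqref{eq:mgf}. For any other codeword $e^{\imath_Y}$ has mean one, so it passes with probability at most $e^{-I_Y+n\delta}$. By \eqref{eq:sizes},
\[
\E\{P_e\}\le e^{-ns\delta/2}+e^{-n\delta}.
\]

{\em Leakage.} For a fixed codebook, $I(M;\Z_\circ)$ is at most the average over $a$ of the relative entropy of $\frac1L\sum_bp(\mathbf{z}|\X_{a,b})$ with respect to the Gaussian output density $p(\mathbf{z})$. By symmetry, we may assume that $\X_{1,1}$ is sent. Given $\X_{1,1}$ and $\Z_\circ$, each ratio $p(\Z_\circ|\X_{1,b})/p(\Z_\circ)$ with $b\ne1$ has mean one. Hence
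\[
\E\{I(M;\Z_\circ)\}\le\E\Big\{\log\frac1L\sum_b\frac{p(\Z_\circ|\X_{1,b})}{p(\Z_\circ)}\Big\}
\stackrel{(a)}{\le}\E\Big\{\log\Big(1+\frac{e^{\imath_Z}}L\Big)\Big\}
\stackrel{(b)}{\le}\frac1se^{-ns\delta/2},
\]
where $(a)$ is Jensen's inequality, and $(b)$ uses $\log(1+x)\le\frac1s\log(1+x^s)\le x^s/s$ and \eqref{eq:mgf}.

{\em Power.} The power of the code at time $i$ is $\frac1{KL}\sum_{a,b}\|\X_{a,b}[i]\|^2$. It has mean $P'$ and variance at most $2P^2/(KL)$. By Chebyshev's inequality, it exceeds $P$ for some $i$ with probability at most $2nP^2e^{-nR}/(P-P')^2$, which tends to zero.

By Markov's inequality, the error and the leakage each exceed three times their bounds with probability at most $1/3$. So for all large $n$ one codebook meets all three requirements, and any $\kappa<s\delta/2$ will do. \hfill$\blacksquare$

\section{Proof of Proposition \ref{pro:max}}
\label{app:max}
Koml\'os' theorem \cite{Komlos} states that a sequence bounded in $L^1$ of a probability space has a subsequence whose arithmetic means converge almost everywhere to an integrable function, as do the means of each further subsequence.

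Choose $\Q_t\in\mathcal{C}_P$ with $F(\Q_t)\to F^\star$. The entries of $\Q_t$ are bounded in modulus by $\Tr\Q_t$, so we may apply the theorem to each real coordinate in turn. We may thus assume that $\Sm_r\triangleq\frac1r\sum_{t=1}^r\Q_t$ converges almost everywhere to some $\Sm$. By Fatou's lemma, $\Sm\in\mathcal{C}_P$.

Apply Proposition \ref{pro:parallel}(b) to the single subchannel at frequency $\omega$. Take $J$ uniform on $\{1,\ldots,r\}$, and let $M=\X$ have law $\mathcal{CN}(\Q_J(\omega))$ given $J$. This gives $\frac1r\sum_{t=1}^rf_\omega(\Q_t(\omega))\le g_\omega(\Sm_r(\omega))$, so $\liminf_r\av{g_\omega(\Sm_r)}\ge2F^\star$.

Fix $\epsilon>0$. By Proposition \ref{pro:parallel}(a) and \eqref{eq:growth}, there is a constant $c_\epsilon$ such that $\epsilon\Tr\Sm_r+c_\epsilon+\beta-g_\omega(\Sm_r)\ge0$ for all $r$. Since $g$ is continuous, Fatou's lemma applied to these functions yields $\av{g_\omega(\Sm)}\ge2F^\star-\epsilon P$. Let $\epsilon\downarrow0$. Then \eqref{eq:project} supplies a $\Q\in\mathcal{C}_P$ with $F(\Q)=F^\star$. \hfill$\blacksquare$

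\end{document}
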